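\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ROS}{\textsc{$r$-Outerplanar Support}}
\newcommand{\PS}{\textsc{Planar Support}}
\newcommand{\step}[1]{\medskip\emph{#1}}

\title{How many twins does a planar support need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{support} of a hypergraph is a graph on its vertices in which every hyperedge induces a connected subgraph. \emph{Twins}, that is, vertices lying in the same hyperedges, can be indispensable for making a support planar. Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge showed that a hypergraph with $m$ hyperedges needs at most $2^{2^{O(r^2(m+\log r))}}$ twins of each vertex for an $r$-outerplanar support. They derived a fixed-parameter algorithm and asked whether the parameter $r$ can be dropped.

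We improve the bound to $2^{2^{O(mr)}}$ and prove that this is optimal for all $r$ between a constant and $2^{\Omega(m)}$. We also find $r$-outerplanar supports in $2^{2^{O(mr)}}$ plus linear time, which saves one exponential. For planar supports, the number of necessary twins has no computable bound in terms of $m$. The problem is not fixed-parameter tractable with respect to $m$, under a hypothesis of Chen and Flum. It has a single algorithm that is polynomial for every fixed $m$ if and only if a p-optimal propositional proof system exists.
\end{abstract}

\section{Introduction}

One way to draw a hypergraph is to give each vertex a region of the plane so that the regions of every hyperedge form a connected area \cite{JP87,KKS09}. Such a drawing exists exactly when the hypergraph has a planar \emph{support}: a planar graph on the same vertices in which each hyperedge induces a connected subgraph. We call the problem of deciding this \PS. It is NP-complete \cite{JP87}, and so is the following variant for every fixed $r\ge2$ \cite{BKMSV11,BKKNS24}.

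\begin{quote}
\ROS\\
\emph{Input:} A hypergraph $\Hy$ with $m$ hyperedges and an integer $r\ge1$.\\
\emph{Question:} Is there an $r$-outerplanar support of $\Hy$?
\end{quote}

A hypergraph with few hyperedges and many vertices consists mostly of twins. Van Bevern et al.\ \cite{BKKNS24} showed that deleting a twin can destroy all planar supports. Let $\psi(m,r)$ be the least $k\ge1$ such that every hypergraph with at most $m$ hyperedges and an $r$-outerplanar support still has such a support after each twin class is cut down to at most $k$ vertices. Define $\psi(m)$ in the same way for planar supports. They proved
\[
\psi(m,r)\ \le\ 2^{6r\cdot 2^{m(2r^2+r+1)}\cdot(r+1)^{32r^2+8r}}.
\]
Their main theorem is that \ROS{} is solvable in linear time for constant $m$ and $r$. The algorithm searches the reduced instance exhaustively, so its dependence on the parameters is triply exponential. They also proved, nonconstructively, that $\psi(m)$ is finite. They asked for better bounds, and whether \PS{} is fixed-parameter tractable with respect to $m$ alone.

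We first improve the bound and the algorithm.

\begin{theorem}\label{thm:upper}
For all $m,r\ge1$ we have $\psi(m,r)\le 2^{2^{14mr}}$. Moreover, \ROS{} can be solved in $2^{2^{O(mr)}}+O(|\Hy|)$ time.
\end{theorem}

The examples in \cite{BKKNS24} need only linearly many twins in terms of $m$. Nevertheless, the new bound is optimal up to the constant in the top exponent.

\begin{theorem}\label{thm:lower}
There are constants $\varepsilon>0$ and $r_0$ such that $\psi(m,r)\ge 2^{2^{\varepsilon mr}}$ whenever $r_0\le r\le 2^{\varepsilon m}$.
\end{theorem}

Some restriction is needed at both ends of this range. We show in Lemma~\ref{lem:size} that $\psi(m,1)=2^{O(m)}$. For fixed $m$, the function $\psi(m,r)$ is bounded, by Dickson's lemma applied to the vector formed by $r$ and the sizes of the twin classes.

Next, we show that the dependence on $r$ cannot be removed.

\begin{theorem}\label{thm:noncomp}
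The function $\psi(m)$ eventually exceeds every computable function.
\end{theorem}

This rules out deleting twins down to a computable threshold, but it does not rule out other algorithms. For those we need a hypothesis, since \PS{} is easy if $\mathrm{P}=\mathrm{NP}$. The hypothesis $\mathrm{P[tc]}\ne\mathrm{NP[tc]}$ of Chen and Flum \cite{CF09} says that $\mathrm{DTIME}(h^{O(1)})\ne\mathrm{NTIME}(h^{O(1)})$ for every increasing time-constructible function $h$. It holds if NP contains a P-bi-immune set, because equality for some $h$ would make every set in NP decidable in polynomial time on the strings $1^{h(n)}$.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item[(i)] If $\mathrm{P[tc]}\ne\mathrm{NP[tc]}$, then \PS{} is not fixed-parameter tractable with respect to $m$.
\item[(ii)] There is a single algorithm for \PS{} that runs in polynomial time for every fixed $m$ if and only if the propositional tautologies have a p-optimal proof system.
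\end{enumerate}
\end{theorem}

Part (i) answers the question of \cite{BKKNS24} negatively under the hypothesis. Part (ii) shows that even a much weaker positive answer is equivalent to a long-standing open problem of Kraj\'\i\v{c}ek and Pudl\'ak \cite{KP89}. This is so although, for each fixed $m$, a linear-time algorithm with the constant $\psi(m)$ built in exists.

\paragraph{Related work.}
The proof of Theorem~\ref{thm:upper} follows the cut-and-paste plan of van Bevern et al.\ \cite{BKKNS24}. We replace their separators by fundamental cycles of a breadth-first search tree, as in Lipton and Tarjan \cite{LT79}, and we count connectivity patterns by noncrossing partitions, as in Dorn et al.\ \cite{DPBF10}.

The work closest to our lower bounds comes from spatial logic. Kontchakov, Nenov, Pratt-Hartmann, and Zakharyaschev \cite{KNPZ11,KNPZ13} proved that Boolean constraints on plane polygons with an interior-connectedness predicate are undecidable. Two ideas that we use appear there. Planarity and connectedness together can forbid contact between regions. Forbidden contacts and connectedness can then force networks of crossing paths. We expect that Theorem~\ref{thm:noncomp} could also be extracted from their construction. Theorems~\ref{thm:lower} and~\ref{thm:hard} need quantitative control, which our encoding supplies: it uses logarithmically many hyperedges, has linear size, and preserves outerplanarity up to a constant factor. The proof of Theorem~\ref{thm:hard} builds on the study of the parameterized halting problem by Chen and Flum \cite{CF09,CF12}.

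String graphs offer a contrast. Their representations may need exponentially many crossings \cite{KM91}, but exponentially many suffice \cite{PT02,SS04}. Finally, Devine \cite{Dev26} recently showed that \PS{} is NP-complete even for linear $3$-uniform hypergraphs.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. Section~\ref{sec:rules} states our main tool, which expresses local rules by hyperedges. We apply it to $r$-outerplanar supports in Section~\ref{sec:lower} and to planar supports in Section~\ref{sec:planar}. The tool itself is proved in Section~\ref{sec:encoding}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Hypergraphs.}
A hypergraph $\Hy$ consists of a finite vertex set $V$ and a family of nonempty subsets of $V$, the hyperedges. We allow repeated and one-element hyperedges, which do not affect supports. We write $|\Hy|$ for $|V|$ plus the total size of the hyperedges. The \emph{type} of a vertex is the set of hyperedges containing it. A \emph{twin class} consists of all vertices of one type, so there are at most $2^m$ twin classes. If $W\subseteq V$ meets every twin class, then the hypergraph on $W$ with the hyperedges $F\cap W$ is a \emph{reduct} of $\Hy$. Unlike \cite{BKKNS24}, we do not require hypergraphs to be connected. Those in our lower bounds are connected anyway.

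\paragraph{Planar graphs.}
Graphs are simple, and we discard parallel edges when they arise. A \emph{triangulation} is an edge-maximal plane graph. Adding edges to a support gives a support. The first \emph{layer} of a plane graph consists of the vertices on the outer face, and each further layer is the first layer of what remains after deleting the previous ones. A graph is \emph{$r$-outerplanar} if it has an embedding with at most $r$ layers. We use the following standard reformulation.

\begin{lemma}\label{lem:apex}
A hypergraph has an $r$-outerplanar support if and only if there is a planar graph $G$ with one extra vertex $o$ such that $G-o$ is a support and every vertex has distance at most $r$ from $o$.
\end{lemma}

\begin{proof}
Take a support with at most $r$ layers. A vertex of layer $i\ge2$ shares a face with a vertex of layer $i-1$. Put $o$ into the outer face and join it to the first layer. In every other face, join one vertex of least layer to all other vertices of that face. Now layer $i$ is within distance $i$ of $o$.

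Conversely, embed $G$ with $o$ on the outer face. By induction, the first $i$ layers of $G-o$ contain all its vertices at distance at most $i$ from $o$.
\end{proof}

Adding a twin of a vertex $v$ preserves the existence of a planar support: attach it to $v$. It also preserves the existence of an $r$-outerplanar support: in Lemma~\ref{lem:apex}, join it to $v$ and to a neighbor of $v$ that is closer to $o$.

\paragraph{Complexity.}
A problem is \emph{fixed-parameter tractable} with respect to $m$ if one algorithm solves it in $g(m)\cdot|\Hy|^{O(1)}$ time for a computable function $g$. We use p-optimal proof systems only through the following result.

\begin{theorem}[\cite{KP89,CF12}]\label{thm:popt}
The following are equivalent.
\begin{enumerate}
\item[(a)] The propositional tautologies have a p-optimal proof system.
\item[(b)] Some algorithm $\mathbb A$ decides whether a formula is a tautology and has this property: for every algorithm $\mathbb B$ for the same problem, the running time of $\mathbb A$ on tautologies is polynomially bounded in that of $\mathbb B$ plus the input length.
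\item[(c)] Some algorithm decides whether a given nondeterministic Turing machine $M$ accepts the empty input within $t$ steps, in time polynomial in $t$ for every fixed $M$.
\end{enumerate}
\end{theorem}

\section{Fewer twins for $r$-outerplanar supports}\label{sec:upper}

We cut a support along cycles formed by two shortest paths toward $o$ and one further edge. Distances from $o$ along such a cycle are determined by three numbers, so they are cheap to preserve when one piece is replaced by another.

\begin{definition}[Patch]
A \emph{patch} is a plane graph whose outer face is bounded by a cycle of length at most $2r+1$ with a distinguished first vertex. Every vertex carries a type and a \emph{depth} in $\{0,\dots,r\}$, and every interior vertex has a neighbor of smaller depth. For a hyperedge $F$, the \emph{$F$-components} are the components of the subgraph induced by the vertices whose type contains $F$.

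The \emph{signature} of a patch consists of the clockwise sequence of types and depths on its boundary and, for each $F$, the partition of the boundary vertices in $F$ given by the $F$-components.
\end{definition}

\begin{lemma}\label{lem:size}
If $\Hy$ has an $r$-outerplanar support, then so does a reduct with at most $2^{2^{14mr}}$ vertices. For $r=1$, the bound can be replaced by $2^{O(m)}$.
\end{lemma}

\begin{proof}
Take a smallest reduct with an $r$-outerplanar support. Let $W$ be its vertex set, where we may assume $|W|\ge3$. Take $G$ and $o$ from Lemma~\ref{lem:apex} and extend $G$ to a triangulation with outer face $oab$. The depth of a vertex is its distance from $o$, and $o$ gets the empty type. Let $T$ be a breadth-first search tree rooted at $o$.

\step{A tree of patches.}
An edge $e\notin T$ closes a cycle $C_e$ with $T$, of length at most $2r+1$. Let $D_e$ be the part of $G$ on or inside $C_e$, where $e$ leads clockwise out of the first vertex. Every interior vertex of $D_e$ has its parent in $D_e$, so $D_e$ is a patch. The path in $T$ from any other vertex to $o$ avoids the interior of $D_e$. Indeed, once it meets $C_e$, it follows $C_e$ to the vertex of least depth and never returns.

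The edges outside $T$ form a spanning tree of the dual graph, and so they are the nodes of a binary tree with root $ab$. Here $D_{ab}=G$. If $uvw$ is the triangle of $D_e$ at $e=uv$, then the children of $e$ are those of $uw$ and $wv$ that are not in $T$. This binary tree has $2|W|-3\ge|W|$ nodes.

\step{Counting signatures.}
The length of $C_e$ and its sequence of depths are determined by the least depth and the depths of the two ends of $e$. There are at most $2^{m(2r+1)}$ sequences of types. Each partition in a signature is noncrossing, so it has at most $4^{2r+1}$ possibilities. Hence the patches $D_e$ have at most
\[
S=(r+1)^3\cdot8^{m(2r+1)}
\]
signatures. Along a path from the root, the set of types in the interior of $D_e$ can only shrink. Thus, on a path with more than $h=(2^m+1)S$ nodes, some node $e$ and a descendant $e'$ have the same signature and the same set of interior types.

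\step{Replacing a patch.}
Suppose that such $e$ and $e'$ exist. Remove everything strictly inside $C_e$ and paste in $D_{e'}$, identifying corresponding boundary vertices. A triangulated disk with boundary length $\ell$ and $i$ interior vertices has $2i+\ell-2$ triangles. As $D_{e'}$ has fewer triangles than $D_e$, its interior vertices form a proper subset of those of $D_e$. So we lose a vertex, but no type. Every vertex other than $o$ still has a neighbor of smaller depth.

Let $F$ be a hyperedge. If $F$ meets $C_e$, then it meets $C_{e'}$, and every $F$-component of either patch meets its boundary. Since the two partitions agree, $F$ stays connected. Otherwise $F$ avoids both cycles. Then it lies entirely outside $D_e$, or it has a vertex inside $D_e$. In the latter case it has a vertex inside $D_{e'}$, and so it lies entirely inside $D_{e'}$. In both cases $F$ is unaffected.

By Lemma~\ref{lem:apex}, this contradicts the choice of $W$. Hence $|W|\le2^h$, and $h\le2^{6mr+4m+3r+1}\le2^{14mr}$.

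\step{The case $r=1$.}
Now each $C_e$ is a triangle, so deleting the interior of $D_e$ keeps all hyperedges connected. Mark one vertex of each twin class. By minimality, every nonempty interior contains a marked vertex. The nodes with nonempty interior therefore form a subtree with at most $2^m$ leaves and at most $2^mh$ nodes. Each vertex of $W\setminus\{a,b\}$ is the third vertex $w$ of the triangle at one of these nodes. So $|W|\le2+2^mh=2^{O(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $N=2^{2^{14mr}}$. Since adding twins is harmless, Lemma~\ref{lem:size} gives $\psi(m,r)\le N$. For the algorithm, compute the twin classes in linear time \cite{HPV99}. With at most two classes there is a tree support, so assume that there are more.

The \emph{record} of a patch consists of its signature, the number of interior vertices of each type, and, for each $F$, whether zero, one, or more $F$-components avoid the boundary. Patches with at most $N+1$ vertices have $(N+1)^{2^m}\cdot2^{O(r(m+\log r))}=2^{2^{O(mr)}}$ records.

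We build a table holding at most one such patch per record. A \emph{frame} is a patch with at most $3r+1$ vertices. For every frame, we try all ways of pasting at most two stored patches into bounded faces whose boundaries match in types and depths. The result is a patch, and we store it if it has at most $N+1$ vertices and a new record. We repeat until the table stops growing. This takes $2^{2^{O(mr)}}$ time.

The record of the result depends only on the frame, the placement, and the records of the pasted patches. In the proof of Lemma~\ref{lem:size}, the cycle $C_e$, the triangle $uvw$, and the path in $T$ from $w$ to $C_e$ form a frame. Pasting the patches of the children of $e$ into this frame gives $D_e$. By induction, the table contains the record of every $D_e$, including that of $G$.

We accept if some stored patch satisfies three conditions, all of which can be read off its record. First, its boundary is a triangle with one vertex $o$ of depth $0$ and empty type and two vertices of depth $1$. Second, there is exactly one $F$-component for each $F$. Third, the vertices other than $o$ have exactly the types occurring in $\Hy$, each at most as often as in $\Hy$. By Lemma~\ref{lem:apex}, such a patch yields an $r$-outerplanar support of a reduct, and adding the remaining twins yields one of $\Hy$. Conversely, for a yes-instance, the record of $G$ satisfies the conditions.
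\end{proof}

\section{Enforcing local rules by hyperedges}\label{sec:rules}

For the lower bounds we need hypergraphs all of whose planar supports resemble a prescribed labeled grid, even after twins are deleted. We specify the resemblance by local conditions.

\begin{definition}[Rule]
A \emph{rule} consists of a finite graph whose vertices are called \emph{labels}, a proper coloring of this graph with the colors $0,\dots,64$, and a set of \emph{demands}. Exactly one label $\omega$ has color $0$. A demand is a pair $(a,c)$ of a label $a\ne\omega$ and a color $c\ne0$. Two labels are \emph{compatible} if they are equal or adjacent. The color of a labeled object is the color of its label.
\end{definition}

A \emph{board} is a closed disk on the sphere that is glued together, side to side, from closed squares called \emph{cells}. The closure of its complement is the \emph{outside}. The cells and the outside are the \emph{faces}. Two faces \emph{touch} if they intersect, and a \emph{step} leads from a face to a touching one. A cell is \emph{inner} if it does not touch the outside. We require that the cells touching an inner cell form a $3\times3$ grid centered at it. A family of faces is \emph{side-connected} if any two members are linked by a sequence of members in which consecutive ones share a side.

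\begin{definition}[Solution]
A \emph{solution} of a rule is a board with labeled faces in which exactly the outside has label $\omega$, and
\begin{enumerate}
\item[(S1)] touching faces have compatible labels;
\item[(S2)] distinct cells of the same color are not linked by at most three steps between cells;
\item[(S3)] for each demand $(a,c)$, every cell labeled $a$ is inner and shares a side with a cell of color $c$.
\end{enumerate}
\end{definition}

Call two vertices $v,w$ of a hypergraph \emph{separated} if there are pairwise disjoint hyperedges $X_1,\dots,X_5$ with $v\in X_1$ and $w\in X_2$ such that $X_i\cup X_j$ is a hyperedge for all $\{i,j\}\ne\{1,2\}$. Separated vertices are nonadjacent in every planar support, since otherwise $X_1,\dots,X_5$ would be the branch sets of a $K_5$-minor.

\begin{definition}[Enforcing a rule]
A hypergraph with labeled vertices \emph{enforces} a rule if the set $O$ of vertices labeled $\omega$ is a hyperedge, and
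\begin{enumerate}
\item[(E1)] any two vertices with incompatible labels are separated;
\item[(E2)] for each demand $(a,c)$, some hyperedge $Z$ contains $O$ and all vertices labeled $a$, and every vertex of $Z$ has the color of $a$, has color $c$, or is separated from all vertices labeled $a$.
\end{enumerate}
\end{definition}

This property is decidable. It is preserved by passing to a reduct, by duplicating a vertex together with its label, and by adding hyperedges. Twins need not have equal labels.

In the next lemma, the \emph{reduction} of a walk is obtained by repeatedly deleting stationary steps and immediate backtracks.

\begin{lemma}\label{lem:sound}
Let a triangulation $G$ be a support of a hypergraph that enforces a rule.
\begin{enumerate}
\item[(i)] Adjacent vertices have compatible labels.
\item[(ii)] For each demand $(a,c)$ and each vertex $v$ labeled $a$, some path in $G-O$ leads from $v$ to a vertex of color $c$, and all its other vertices have label $a$.
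\item[(iii)] Let $\varphi$ map the vertices of $G-O$ to those of a triangle-free graph so that adjacent vertices have equal or adjacent images. Then the images of two walks in $G-O$ with the same ends have the same reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from (E1). For (ii), take a path in $G[Z]$ from $v$ to $O$, and let $w$ be its first vertex not labeled $a$. The label of $w$ is adjacent to $a$ by (i), so it has a different color. As $w$ is not separated from its predecessor, it has color $c$.

For (iii), note that $O$ is connected. So each cycle of $G-O$ has a side without vertices of $O$, and this side is tiled by triangles of $G-O$. Each such triangle is mapped into a vertex or an edge. Hence the image of every closed walk is null-homotopic, which is equivalent to (iii).
\end{proof}

In particular, suppose that $\varphi$ takes values in $\Z_4$ and changes by at most one along each edge of $G-O$. Applying (iii) to the $4$-cycle, we obtain a \emph{lift} of $\varphi$ on each component of $G-O$. This is an integer-valued function that is congruent to $\varphi$ modulo $4$ and changes by at most one along each edge.

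Our main tool says that a solvable rule can be enforced with few hyperedges. Its proof is in Section~\ref{sec:encoding}.

\begin{theorem}\label{thm:encoding}
Consider a solution with $n$ cells of a rule with at most $2^s$ labels, in which every cell is at most $k$ steps from the outside. Then there is a labeled hypergraph with $O(s)$ hyperedges and $O(n)$ vertices that enforces the rule and has an $O(k)$-outerplanar support $G_0$.

Moreover, there is a label-preserving map $f$ from its vertices onto the faces such that $f^{-1}(\A)$ is connected in $G_0$ for every side-connected family $\A$.
\end{theorem}

Thus we may add any of these sets $f^{-1}(\A)$ as a hyperedge. We always add the set of all vertices, which makes the hypergraph connected.

\section{Doubly exponentially many twins are necessary}\label{sec:lower}

We use a board shaped like a thick binary tree. Parallel wires run through the tree and count the depth modulo different primes. A branch may end only where all counters are zero.

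\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s$ and $k$ be integers with $5\le k\le2^s$. For $1\le j\le k$, let $p_j$ be the $(2^s+j)$th prime, so that $2^s<p_j\le4^{s+1}$. Put
\[
J=\{3,\dots,k-2\},\qquad L=\prod_{j\in J}p_j\ \ge\ 2^{s(k-4)}.
\]

\step{The board.}
For each binary word $u$ of length at most $L$, take a $k\times k$ \emph{block} $B_u$ of cells $(i,j)$. Row $i$ is counted from the top and column $j$ from the left. For $|u|<L$ and $2\le j\le k-1$, glue the top side of cell $(1,j)$ of $B_{u0}$ to the left side of cell $(j,1)$ of $B_u$. Likewise, glue the top side of cell $(1,j)$ of $B_{u1}$ to the right side of cell $(j,k)$ of $B_u$.

The blocks are glued along disjoint arcs in a tree pattern, so the result is a board. Every cell is at most $k$ steps from the outside, by way of the bottom row of its block. The inner cells are
\begin{itemize}
\item the cells $(i,j)$ with $2\le i,j\le k-1$,
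\item the cells $(1,j)$ with $j\in J$, if $|u|>0$, and
\item the cells $(i,1)$ and $(i,k)$ with $i\in J$, if $|u|<L$.
\end{itemize}

\step{The rule.}
The label of cell $(i,j)$ of $B_u$ consists of
\begin{itemize}
\item the coordinates $i,j$, the \emph{phase} $|u|\bmod4$, and the last letter of $u$ (we use $0$ for the empty word),
\item a \emph{root flag}, set if $|u|=0$, and a \emph{leaf flag}, set if $|u|=L$, and
\item the \emph{row counter} $|u|\bmod p_i$ and the \emph{column counter} $|u|\bmod p_j$.
\end{itemize}
There are $2^{O(s)}$ labels. The color is $(|u|,i,j)\in\Z_4^3$, where we identify $\Z_4^3$ with $\{1,\dots,64\}$.

To check (S2), consider two cells of the same color linked by at most three steps. Their blocks have the same depth, so they are equal or siblings. They are not siblings, since one step cannot lead from column $1$ to column $k$ of the parent. So the steps stay within one block and at most one adjacent block, which together lie in a square grid. The coordinates of the two cells thus differ by at most three, and the cells coincide.

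Declare two distinct labels adjacent if they occur on touching faces, and take as demands all pairs that satisfy (S3). The board is a solution of this rule. Let $\Hy$ be the hypergraph from Theorem~\ref{thm:encoding}. Add the hyperedge $Q$ consisting of the vertices that $f$ maps to the cells $J\times J$ of the root block. Then $\Hy$ has $O(s)$ hyperedges and an $O(k)$-outerplanar support.

Let a triangulation $G$ be a support of a reduct of $\Hy$. We show that $G$ has at least $2^L$ vertices. From now on, $O$ and $Q$ denote the hyperedges of the reduct.

\step{Moving in $G$.}
The label of a cell determines whether the cell is inner and, if so, the colors of its four side-neighbors. So an inner label $a$ has a demand for each of the four directions. By Lemma~\ref{lem:sound}(ii), from any vertex labeled $a$ we can \emph{move} in the chosen direction. That is, we can follow vertices labeled $a$ until we reach a vertex whose label $b$ is adjacent to $a$ and has the demanded color. By the definition of adjacency and by (S2), $b$ is the label of the neighbor in that direction of some cell labeled $a$. Hence a move changes labels exactly as it would somewhere on the board.

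We work in the component of $G-O$ that contains $Q$. Let $\delta$ be the lift of the phase with $\delta=0$ on $Q$. It exists because $Q$ is connected and has phase $0$. A move within a block preserves $\delta$ and both flags. A move to a child increases $\delta$ by one, and a move to a parent decreases it by one.

\step{The counters are correct.}
Let $v$ have coordinates $(j,j)$ with $j\in J$. We claim that its counters equal $\delta(v)\bmod p_j$, that $\delta(v)\ge0$, and that $\delta(v)=0$ only if its root flag is set. We use induction on $\delta(v)$, which is possible since $G$ is finite.

If the root flag is set, then $v\in Q$ and the claim holds. Otherwise, move up column $j$, cross into the parent, and move along row $j$ to a vertex $v'$ with coordinates $(j,j)$. Vertical moves preserve the column counter, and horizontal moves preserve the row counter. The crossing turns the column counter into a row counter that is smaller by one modulo $p_j$. As $\delta(v')=\delta(v)-1$, the claim for $v'$ implies the claim for $v$.

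Now let $v$ have coordinates $(3,3)$ and a set leaf flag. For each $j\in J$, we can move within the block to coordinates $(j,j)$. There the leaf flag is still set, so the counters are $0$ and the root flag is not set. Hence $\delta(v)$ is a positive multiple of every $p_j$ with $j\in J$, and $\delta(v)\ge L$.

\step{The branches are distinct.}
Fix $v_0\in Q$ with coordinates $(3,3)$, which we reach by moving from any vertex of $Q$. Let $b_1\dots b_L$ be a binary word. Starting at $v_0$, for $d=1,\dots,L$, move along row $3$ into child $b_d$ and then down to coordinates $(3,3)$. This is possible because each round starts at a vertex with $\delta=d-1<L$, whose leaf flag is therefore not set.

Let $K$ be the graph on $\Z_4\times\{0,1\}$ in which two vertices are adjacent if their first entries differ by one. It is bipartite. Map each vertex of $G-O$ to its phase and last letter. By Lemma~\ref{lem:sound}(i), adjacent vertices have equal or adjacent images in $K$. The image of our walk has the reduction
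\[
(0,0),\ (1,b_1),\ (2,b_2),\ \dots,\ (L\bmod4,\,b_L).
\]
By Lemma~\ref{lem:sound}(iii), different words lead to different vertices. So $G$ has at least $2^L$ vertices.

\step{Choice of the parameters.}
For a suitable constant $c$, the hypergraph $\Hy$ has at most $cs$ hyperedges and a $ck$-outerplanar support. Given $m$ and $r$, put $s=\lfloor m/c\rfloor$ and $k=\lfloor r/c\rfloor$. Choose $\varepsilon$ small and then $r_0\ge1/\varepsilon$ large. For $r_0\le r\le2^{\varepsilon m}$, we have $5\le k\le2^s$ and $s(k-4)\ge2\varepsilon mr$. Some reduct with at most $2^m\psi(m,r)$ vertices has a planar support. Therefore $\psi(m,r)\ge2^{L-m}\ge2^{2^{\varepsilon mr}}$.
\end{proof}

\section{Relevant twins for planar supports}\label{sec:planar}

Without a bound on the outerplanarity, a support can hold an entire computation. A \emph{Wang tile} is a unit square with a mark on each side. One mark is called \emph{white}. A \emph{tiling} of a rectangle fills it with translates of tiles so that abutting marks agree and all marks on its boundary are white.

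We use the standard simulation of machines by tilings (see \cite{Chl86,vEB97}). From a nondeterministic one-tape Turing machine $M$, one can compute a set of $|M|^{O(1)}$ tiles with two properties:
\begin{itemize}
\item If $M$ accepts the empty input within $t\ge1$ steps, then some rectangle with side lengths $O(t)$ has a tiling.
\item If a rectangle of height $h$ has a tiling, then $M$ accepts the empty input within $h$ steps.
\end{itemize}
In this simulation, the marks between consecutive rows spell out successive configurations. White appears only on special border tiles, which force an initial configuration at the bottom and an accepting one at the top.

\paragraph{The rule of a machine.}
A label other than $\omega$ consists of a \emph{position} in $\Z_4^2$, which is also its color, and either a tile or one of the \emph{border names} left, top, right, bottom. The label $\omega$ is adjacent to all labels with a border name. Two other labels are adjacent if their positions are distinct and differ by at most one in each coordinate, subject to the following conditions when the positions are horizontal or vertical neighbors:
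\begin{itemize}
\item If both labels have tiles, then the facing marks agree.
\item If exactly one has a tile, then its facing mark is white, and the other label has the border name of that direction.
\end{itemize}
Each label with a tile demands the four horizontally and vertically neighboring positions.

Call a labeled hypergraph an \emph{$M$-hypergraph} if it enforces this rule and the following sets are hyperedges:
\begin{itemize}
\item the set of all vertices and the set of all vertices with a tile,
\item the sets $V_{\rm left},V_{\rm top},V_{\rm right},V_{\rm bottom}$ of vertices with the respective border name, and
\item the union of each of these four sets with the cyclically next one, and its union with $O$.
\end{itemize}
Being an $M$-hypergraph is decidable, and it is preserved by reducts and by duplicating vertices.

\begin{lemma}\label{lem:complete}
If $M$ accepts the empty input within $t\ge1$ steps, then some $M$-hypergraph with $O(\log|M|)$ hyperedges and $O(t^2)$ vertices has a planar support.
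\end{lemma}

\begin{proof}
Surround a tiled rectangle by one layer of cells with border names, assigning the corners to top and bottom. Give each cell its coordinates modulo $4$ as its position. This is a solution of the rule. Apply Theorem~\ref{thm:encoding} and add the required hyperedges, each of which is the preimage of a side-connected family.
\end{proof}

\begin{lemma}\label{lem:accept}
If an $M$-hypergraph with $n$ vertices has a planar support, then $M$ accepts the empty input within $n$ steps.
\end{lemma}

\begin{proof}
Extend the support to a triangulation $G$. Work in the component of $G-O$ that contains the tile vertices, and let $X$ and $Y$ be lifts of the two coordinates of the position.

Start at a tile vertex and repeatedly apply Lemma~\ref{lem:sound}(ii) toward the right. Each application increases $X$ by one and preserves $Y$. So we eventually reach a border vertex, which lies in $V_{\rm right}$. Doing the same toward the left, we obtain a walk from $V_{\rm left}$ to $V_{\rm right}$. We call the set of its tile vertices a \emph{row}. A row is connected and has constant $Y$, and its values of $X$ form an interval. Its vertices with equal $X$ have the same tile. Tiles at consecutive values of $X$ match, and the two outermost marks are white. \emph{Columns} are defined in the same way. Every tile vertex lies in a row and in a column.

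Every row $\rho$ meets every column $\gamma$. Otherwise the five sets
\[
V_{\rm left}\cup\rho,\qquad V_{\rm right},\qquad V_{\rm top}\cup\gamma,\qquad V_{\rm bottom},\qquad O
\]
would be disjoint, connected, and pairwise adjacent, giving a $K_5$-minor.

It follows that all rows have the same interval $I_X$ of values of $X$, since a column through any vertex of one row meets every other row at the same value of $X$. Likewise, all columns have the same interval $I_Y$ of values of $Y$. For each $x\in I_X$, fix a column $\gamma_x$ with $X=x$. For each $y\in I_Y$, fix a row $\rho_y$ with $Y=y$. Place at $(x,y)$ the tile of a vertex in $\gamma_x\cap\rho_y$. By the properties of rows and columns, this is a tiling of $I_X\times I_Y$. Its height is at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noncomp}]
Let $\beta(q)$ be the largest running time on the empty input of a halting deterministic machine with $q$ states and two symbols. This function eventually exceeds every computable function \cite{Rad62}. Treat halting as acceptance, and let $M$ attain $\beta(q)$ for $q=\lfloor2^{\eta m}\rfloor$, where $\eta>0$ is a small constant and $m$ is large. By Lemma~\ref{lem:complete}, some $M$-hypergraph with at most $m$ hyperedges has a planar support. So does a reduct with at most $2^m\psi(m)$ vertices. Lemma~\ref{lem:accept} gives
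\[
\psi(m)\ \ge\ 2^{-m}\beta\bigl(\lfloor2^{\eta m}\rfloor\bigr).\qedhere
\]
\end{proof}

The hypergraph in Lemma~\ref{lem:complete} depends on an accepting computation, which a reduction does not know. However, up to twins, there are only boundedly many candidates. Let $\Hy^N$ arise from $\Hy$ by replacing each vertex with $N$ copies.

\begin{lemma}\label{lem:list}
From $M$ one can compute a finite list of connected hypergraphs with the following properties, where $c$ is an absolute constant.
\begin{enumerate}
\item[(i)] If $M$ accepts the empty input within $t\ge1$ steps, then $\Hy^{ct^2}$ has a planar support for some $\Hy$ in the list.
\item[(ii)] If $\Hy^N$ has a planar support for some $\Hy$ in the list and some $N$, then $M$ accepts the empty input.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the bound on the number of hyperedges in Lemma~\ref{lem:complete}. List all $M$-hypergraphs with at most $m$ hyperedges and at most $2^m$ vertices. Then (ii) follows from Lemma~\ref{lem:accept}.

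For (i), take the hypergraph $\Hy_0$ from Lemma~\ref{lem:complete}, which has at most $ct^2$ vertices. A reduct $\Hy$ with one vertex per twin class is in the list. Ignoring labels, $\Hy^{ct^2}$ arises from $\Hy_0$ by adding twins, so it has a planar support.
\end{proof}

In particular, it is undecidable whether a given hypergraph can be given a planar support by adding twins.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Suppose that \PS{} is fixed-parameter tractable. By Lemma~\ref{lem:list}, we can distinguish machines $M$ that accept the empty input within $t$ steps from machines that never accept it, in $g(|M|)\cdot t^{O(1)}$ time. Here $g$ is computable and, without loss of generality, nondecreasing. Choose an increasing time-constructible function $h$ with $h(n)\ge g(n^2)+n$.

Consider a language accepted by a nondeterministic one-tape machine in $h^{O(1)}$ time. For an input $x$, let $M_x$ write $x$ on the tape and then run that machine. For long $x$, we have $|M_x|\le|x|^2$. The machine $M_x$ accepts within $h(|x|)^{O(1)}$ steps if $x$ is in the language, and it never accepts otherwise. We can tell which is the case in deterministic $h(|x|)^{O(1)}$ time. Hence $\mathrm{NTIME}(h^{O(1)})=\mathrm{DTIME}(h^{O(1)})$.

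(ii) Suppose that one algorithm solves \PS{} in polynomial time for each fixed $m$. We verify Theorem~\ref{thm:popt}(c). Given $M$ and $t$, convert $M$ to a one-tape machine and let $t'$ be the corresponding time bound, which is polynomial in $t$. Test the hypergraphs $\Hy^{c{t'}^2}$ from Lemma~\ref{lem:list}. If none has a planar support, reject. Otherwise $M$ accepts the empty input. Find a shortest accepting computation by exhaustive search, in time that depends only on $M$, and compare its length with $t$.

Conversely, let $\mathbb A$ be as in Theorem~\ref{thm:popt}(b). Since \PS{} is in NP, we can compute in polynomial time a formula $\alpha_\Hy$ that is a tautology exactly if $\Hy$ has no planar support. By padding, we may assume that $\Hy$ can be recovered from $\alpha_\Hy$ in polynomial time.

For fixed $m$, consider the algorithm $\mathbb B_m$ that recognizes the formulas $\alpha_\Hy$ in which $\Hy$ has at most $m$ hyperedges. It decides them in polynomial time by cutting the twin classes down to the constant $\psi(m)$, and it decides all other formulas by truth tables. Comparing $\mathbb A$ with $\mathbb B_m$ shows that $\mathbb A$ takes polynomial time on $\alpha_\Hy$ for the no-instances with $m$ hyperedges.

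In parallel with $\mathbb A$, for $k=1,2,\dots$, cut the twin classes down to $k$ vertices, and accept if exhaustive search finds a planar support. On yes-instances this stops at some $k\le\psi(m)$. The combined algorithm is thus polynomial for each fixed $m$.
\end{proof}

\section{A hypergraph for every solution}\label{sec:encoding}

It remains to prove Theorem~\ref{thm:encoding}. The support $G_0$ will be a fine triangulation of the sphere, and every hyperedge will be a connected vertex set of $G_0$. We first show that a constant number of hyperedges can separate any two families of faces that do not touch. We then obtain (E1) by comparing labels one bit at a time. For (E2), we surround cells by walls that have a single opening.

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
The faces form a cell decomposition $P_0$ of the sphere. Let $P_{i+1}$ be the barycentric subdivision of $P_i$, and let $G_0$ be the graph of $P_3$. It is a triangulation with $O(n)$ vertices. All vertices are within distance $O(k)$ of the center of the outside. This holds in $P_1$, and each further subdivision at most doubles the radius and adds one. So $G_0$ is $O(k)$-outerplanar. For each vertex $v$, choose a face $f(v)$ containing $v$, and give $v$ the label of $f(v)$.

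We use two standard facts. First, a union of finitely many disjoint contractible subcomplexes of the sphere has a connected complement. Second, if a subcomplex $\Lambda$ of $P_i$ has a connected complement, then the vertices of $P_{i+1}$ outside $\Lambda$ induce a connected subcomplex. The latter holds because the complement deformation retracts onto that subcomplex.

By the second fact, the vertices of $G_0$ in the interior of a face induce a connected graph. Each vertex on the boundary of the face is adjacent to one of them. So the preimage under $f$ of each face is connected. If two faces share a side, then a vertex in the interior of that side belongs to one preimage and has a neighbor in the other. Hence $f^{-1}(\A)$ is connected for every side-connected family $\A$. We make $O$, the preimage of the outside, a hyperedge.

\step{Separating two families.}
Let $\A$ and $\B$ be nonempty families of faces such that no member of $\A$ touches a member of $\B$. We claim that $O(1)$ hyperedges, each connected in $G_0$, suffice to separate every vertex of $f^{-1}(\A)$ from every vertex of $f^{-1}(\B)$. Split both families by color and treat each of the at most $65^2$ pairs of parts on its own. By (S2), we may then assume that all faces in $\A\cup\B$ are pairwise disjoint.

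The vertices of $P_1$ outside $\bigcup\B$ induce a connected graph. In this graph, contract each face of $\A$ to a point and take a spanning tree. The tree and the faces of $\A$ together form a contractible subcomplex $\Lambda$ of $P_1$ that is disjoint from $\bigcup\B$. The vertices of $P_2$ outside $\Lambda$ induce a connected subcomplex $\Lambda'$, which contains $\bigcup\B$. Since $\Lambda$ and $\Lambda'$ are disjoint subcomplexes of $P_2$, no edge of $G_0$ joins them.

Choose an inclusion-minimal set $S$ of vertices of $G_0$ that avoids $\Lambda\cup\Lambda'$ and meets every path between $\Lambda$ and $\Lambda'$. Let $X_1$ and $X_2$ be the components of $G_0-S$ containing the vertices of $\Lambda$ and $\Lambda'$, respectively. By minimality, each $z\in S$ has a neighbor in $X_1$ and a neighbor in $X_2$. The neighbors of $z$ form a cycle, and both arcs of this cycle between those two neighbors meet $S$. So $G_0[S]$ has minimum degree at least two and contains a cycle. Split this cycle into three nonempty paths $X_3,X_4,X_5$. The five sets $X_i$ and the nine unions $X_i\cup X_j$ with $\{i,j\}\ne\{1,2\}$ are connected. Taking them as hyperedges proves the claim.

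\step{Condition (E1).}
Apply the claim to the outside and the family of inner cells. By (S1), this handles all incompatible pairs of labels that involve $\omega$.

Encode the labels by distinct strings of $s$ bits. For each color $c\ne0$, each index $i\le s$, and each bit $b$, let $\B$ consist of the cells of color $c$ whose label has bit $b$ at index $i$. Let $\A$ consist of the cells that touch no member of $\B$. Apply the claim whenever both families are nonempty. This adds $O(s)$ hyperedges.

Let $v,w\notin O$ have incompatible labels, and let $c$ be the color of $w$. By (S2), the cell $f(v)$ touches at most one cell of color $c$, counting itself. If there is such a cell, then its label is compatible with that of $v$, so it differs from the label of $w$ at some index $i$. If there is none, choose $i$ arbitrarily. Let $b$ be the bit of the label of $w$ at index $i$. Then $f(v)\in\A$ and $f(w)\in\B$ for the triple $(c,i,b)$. So $v$ and $w$ are separated.

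\step{Condition (E2).}
For each pair of colors $c',c$, let $\X$ be the family of cells of color $c'$ whose label demands $c$. By (S3), each $x\in\X$ is inner and shares a side with a cell $y(x)$ of color $c$. The seven cells other than $x$ and $y(x)$ in the $3\times3$ grid around $x$ form a closed disk, the \emph{wall} of $x$. By (S2), the grids around different members of $\X$ are disjoint. So the complement of the walls is connected, and it stays connected when the finitely many corner points are removed. Hence the faces that belong to no wall are side-connected. We make their preimage $Z$ a hyperedge. Using the claim, we also separate $\X$ from the faces that touch no member of $\X$. This adds $O(1)$ hyperedges in total.

Let $(a,c)$ be a demand, and let $c'$ be the color of $a$. The corresponding set $Z$ contains $O$ and all vertices labeled $a$. A face that belongs to no wall is a member of $\X$, or is a cell $y(x)$, or touches no member of $\X$. Accordingly, each vertex of $Z$ has color $c'$, has color $c$, or is separated from all vertices labeled $a$. This is (E2).
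\end{proof}

\section{Concluding remarks}\label{sec:concl}

The number of twins needed for an $r$-outerplanar support is $2^{2^{\Theta(mr)}}$ for $r_0\le r\le2^{\varepsilon m}$, and for planar supports it has no computable bound. The parameter $r$ in the theorem of van Bevern et al.\ therefore reflects the problem itself and not merely their method.

Two questions remain. First, we have not optimized $r_0$, and we have not proved a doubly exponential lower bound for $2\le r<r_0$. Does the jump from singly to doubly exponential behavior already occur at $r=2$? Second, Theorem~\ref{thm:lower} bounds the number of twins, not the running time of arbitrary algorithms. Is the doubly exponential running time in Theorem~\ref{thm:upper} necessary for constant $r$, for example under the Exponential Time Hypothesis?

\end{document}
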